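# Exact Quantization and Arbitrary Fractional Thouless Pumping of Dark Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton is a density notch across which a nonlinear wave changes sign. Recent simulations found that a sliding superlattice moves it by one or half a unit cell per cycle, and attributed this to the Chern numbers of the linear bands. It has remained unknown which displacements are possible and whether Chern numbers always decide them. Here we answer both questions analytically for the Gross-Pitaevskii equation on a finite ring. We reduce the stationary problem exactly to one function on a torus. If the solitons stay nondegenerate, two winding numbers $r$ and $w$ fix the displacement $w/r$ at any lattice depth and nonlinearity. We prove that every rational number occurs in a superlattice of two cosines. At high density, a stable dark soliton can be trapped although the lowest band is topological, or pumped fractionally although any prescribed number of low bands is trivial. Two lattices with the same Chern numbers in all bands can pump differently. In each case, an adiabatic theorem shows that the time-dependent equation realizes the predicted displacement.

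---

Solitons arise when nonlinearity compensates dispersion, and they are studied in both optical media and Bose-Einstein condensates [1,2]. Attraction binds a wave into a bright soliton. Repulsion supports a dark soliton, a phase kink in an extended background.

In a Thouless pump, a slow cycle of a lattice transports a filled band by its Chern number [3]. Bright solitons show similar integer and fractional transport [4–7], commonly explained by the motion of Wannier centers. They can also depart from the linear band topology [8], and several nonlinear invariants have been proposed for them [9].

Much less is known about dark solitons. Tao, He, Lyu, Zhang, and Xu [10] numerically found displacements of $1$ and $1/2$ per cycle. They explained these through an approximate map to a Wannier function, reported that instability preempts trapping, and asked whether dark solitons can be pumped in defiance of the linear topology. Ye, Ryazhapov, Kartashov, and Konotop [11] stressed that instantaneous solutions do not settle the dynamics, and simulated windows of stable transport by one cell. Which displacements can occur, and what fixes them in general?

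Here we derive an exact quantization law and an adiabatic theorem for dark solitons. With them we realize every rational displacement in the superlattice model of Ref. [10]. We prove the Chern-number rule for any number of bands in one regime, and disprove it in another.

*Continuous model*—We consider

$$i\partial_t\Psi=[H_{\rm L}(\phi)+|\Psi|^2]\Psi,\qquad H_{\rm L}=-\tfrac12\partial_x^2+V(x,\phi),\tag{1}$$

where $V$ is real and smooth, with period $1$ in $x$ and $2\pi$ in $\phi$. Our main example is

$$V=-V_1\cos(2\pi mx)-V_2\cos(2\pi nx-\phi),\tag{2}$$

with $V_1,V_2>0$ and coprime positive integers $m,n$.

We place one kink on a ring of $L$ cells by requiring $\Psi(x+L)=-\Psi(x)$. This describes a ring threaded by half a flux quantum, or a symmetric pair of kinks on a periodic ring of $2L$ cells. The conserved density $D=L^{-1}\int_0^L|\Psi|^2dx$ measures the nonlinearity. A *dark soliton* is a real solution of

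$$\mu\psi=H_{\rm L}\psi+\psi^3\tag{3}$$

with density $D$ and exactly one node on the ring. We identify $\psi$ with $-\psi$ and take the node as its position.

If the $j$th linear gap is open for all $\phi$, we write $\sigma_j$ for the total Chern number $C_1+\dots+C_j$ below it. It counts the particles that these bands pump to the right in one cycle. The Wannier picture predicts a displacement $\sigma_j/j$ for a soliton built from $j$ bands [7,10].

*Mechanism of quantized pumping*—We force a node at an arbitrary point $X$ and relax everything else. This defines the pinning energy

$$E(X,\phi)=\min_u\mathcal E[u],\qquad \mathcal E[u]=\int_X^{X+L}\left(\tfrac12u'^2+Vu^2+\tfrac12u^4\right)dx,\tag{4}$$

where $u$ is real, has density $D$, and vanishes at both ends. Section S-1 shows that the positive minimizer $u_X$ is unique, that $E$ is smooth, and that

$$\partial_XE=\tfrac12\left[u_X'(X)^2-u_X'(X+L)^2\right].\tag{5}$$

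The antiperiodic extension of $u_X$ is smooth exactly when this vanishes. Dark solitons therefore correspond one-to-one to critical points of $E$ in $X$.

Varying a node in this way goes back to Nehari [12]. Approximate pinning potentials are familiar for dark solitons [13] and for pumped bright solitons [6,14]. Equation (4) needs no small parameter.

We call the pump *regular* if $Z=\partial_X^2E+i\partial_XE$ never vanishes, that is, if no soliton degenerates during the cycle.

**Theorem 1.** *For a regular pump, define the integers*

$$r=\frac1{2\pi}\int_0^1\partial_X\arg Z\,dX,\qquad w=-\frac1{2\pi}\int_0^{2\pi}\partial_\phi\arg Z\,d\phi.\tag{6}$$

*At each $\phi$ there are exactly $2r\ge2$ dark solitons per cell. They form smooth branches, and every branch obeys*

$$X(\phi+2\pi r)=X(\phi)+w.\tag{7}$$

*All of them thus have the same mean displacement $\nu=w/r$ per cycle. For the lattice (2), there is an integer $a$ with*

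$$r=am+wn.\tag{8}$$

*Proof.* Let $\Theta(X,\phi)$ be a continuous choice of $\arg Z$ on the plane. It gains $2\pi r$ under $X\to X+1$ and loses $2\pi w$ under $\phi\to\phi+2\pi$.

Solitons are the points where $\Theta\in\pi\mathbb Z$. At such a point $\partial_X\operatorname{Im}Z=\operatorname{Re}Z$ gives $\partial_X\Theta=1$, so these levels are crossed only upward. The periodic function $E$ has critical points, hence $r\ge1$, and each level is attained exactly once at each $\phi$. This gives the count and the smooth branches. Equation (7) follows from $\Theta(X+w,\phi+2\pi r)=\Theta(X,\phi)$.

The lattice (2) is invariant under $(x,\phi)\to(x+1/m,\phi+2\pi n/m)$. This shift changes $\Theta$ by a constant $2\pi a$. Applying it $m$ times gives $am=r-wn$. ∎

The integers $r,w$ are unchanged by any deformation of $V$ or $D$ that preserves regularity. Equation (8), with $w$ replaced by $\sigma_r$, is the Diophantine equation of the linear problem [15]. Hence $w\equiv\sigma_r\pmod m$ for every regular pump whose $r$th gap is open.

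*Adiabatic dynamics*—A branch of stationary states need not be followed in time. The nonlinear adiabatic theorems known to us concern ground states or weak nonlinearity [16]. The solitons we need sit at maxima of $E$ and have a mode of negative energy.

Let $P$ project onto the real functions orthogonal to $\psi$, and define

$$M_-=H_{\rm L}+\psi^2-\mu,\qquad M_+=M_-+2\psi^2,\qquad A=PM_+P,\qquad B=PM_-P.$$

Modulo the global phase, a perturbation $u+iv$ at fixed density obeys $\dot u=Bv$ and $\dot v=-Au$ to linear order. If $A$ and $B$ are invertible on $\psi^\perp$, this flow conserves

$$Q=\langle u,(A-\Omega^2B^{-1})u\rangle+\langle v,(B-\Omega^2A^{-1})v\rangle\tag{9}$$

for every constant $\Omega$, as differentiation shows. We call a branch *stable* if $A$ and $B$ are invertible along it and some smooth $\Omega(\phi)$ makes $Q$ positive definite. This implies linear stability. Conserved quantities were combined in a similar way for the equation without a lattice in Ref. [17].

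**Theorem 2.** *Let $\psi(\phi)$ be a stable branch. Let $\phi(t)=\Phi(t/T)$, with $\Phi$ smooth on $[0,1]$ and $\Phi'(0)=0$. For large $T$, the solution of Eq. (1) that starts from $\psi(\Phi(0))$ satisfies*

$$\max_{0\le t\le T}\ \min_\vartheta\ \|\Psi(t)-e^{i\vartheta}\psi(\phi(t))\|_{H^1}\le C/T,\tag{10}$$

*with $C$ independent of $T$.*

The proof is in Section S-2, which also treats a uniform ramp. The Sobolev norm $H^1$ controls the wave pointwise. Over $r$ cycles of a regular pump, the density minimum therefore moves by $w+O(1/T)$ cells.

*Fractional pumping of any order*—We now show that every pair $(r,w)$ with $w\neq0$ occurs.

**Theorem 3.** *There is a universal constant $D_*$ with the following property. Fix $V_1,V_2>0$, a ring with $DL^2\ge D_*$, and integers $r\ge1$ and $w\ne0$. For every sufficiently large $n$ coprime to $r$, the lattice (2) with*

$$m=|wn-r|\tag{11}$$

*is a regular pump with integers $(r,w)$, and the branches at maxima of $E$ are stable. Its $r$th gap is open, and $\sigma_r=w$.*

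The mechanism is a beat between the two lattices. Each oscillates too rapidly to pin the soliton appreciably. Scattering once from the static lattice and $p=|w|$ times from the sliding one, however, produces the slow potential

$$V_{\rm eff}=-V_*\cos(2\pi rx-w\phi),\qquad V_*=\frac{(2p)!}{(p!)^4}\,V_1\left(\frac{V_2}{4\pi^2n^2}\right)^p.\tag{12}$$

Section S-4 proves that this term dominates the exact force.

Theorems 2 and 3 give stable transport by any nonzero rational number of cells per cycle. The soliton can outrun the sliding lattice, which advances by only $1/n$, or move against it. In this regime the rule $\nu=\sigma_r/r$, observed in Ref. [10] for one and two bands, holds for any number of bands.

*Pumping and trapping at high density*—A narrow soliton probes the potential locally, and the outcome changes.

**Theorem 4.** *Fix $L$ and a potential for which $\partial_x^2V+i\partial_xV$ never vanishes. For all sufficiently large $D$, the pump is regular, and $(r,w)$ is given by Eq. (6) with this function in place of $Z$. The branches at maxima of $E$ lie near the minima of $V$ and are stable.*

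The proof is in Section S-3. For the lattice (2), $\partial_x^2V+i\partial_xV$ is the sum of two points on centered ellipses, with semiaxes $(4\pi^2m^2V_1,\,2\pi mV_1)$ and $(4\pi^2n^2V_2,\,2\pi nV_2)$. If one ellipse lies strictly inside the other, it can be shrunk to a point without creating a zero. At high density we thus obtain

$$(r,w)=\begin{cases}(n,1),&V_2/V_1>\max(m/n,\ m^2/n^2),\\[2pt](m,0),&V_2/V_1<\min(m/n,\ m^2/n^2).\end{cases}\tag{13}$$

The second line is stable trapping, and it supplies the remaining rational value $\nu=0$.

Nonlinearity can also reverse the pump. Take $w=-1$ and $V_2=2V_1$ in Theorem 3. The same lattice then gives $\nu=-1/r$ at the original density and $\nu=+1/n$ at high density.

To compare Eq. (13) with band topology, take $(m,n)=(1,2)$ and $V_1=\kappa\sqrt{V_2}$, with $\kappa/2\pi$ not an integer. Section S-5 shows that no gap closes anywhere on this parabola, so every Chern number is constant along it. It also shows that $C_1=\dots=C_J=0$ if $\kappa>2\pi(J-1)$. Yet $V_2/V_1=V_1/\kappa^2$ takes all positive values, so both lines of Eq. (13) occur.

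**Corollary.** *For every $J$, there is a lattice whose lowest $J$ bands are trivial and which pumps a stable dark soliton by $1/2$ per cycle. There is a second lattice, with the same Chern number in every band, which traps its dark solitons at the same $D$ and $L$.*

The table lists examples. The Chern numbers in the first two rows are quoted from Ref. [10], which studied these two lattices at moderate density.

| $(m,n)$ | $(V_1,V_2)$ | Linear Chern numbers | $\nu$ at high density |
|---|---|---|---|
| $(2,1)$ | $(15,15)$ | $C_1=1,\ C_2=-1$ | $0$ |
| $(3,2)$ | $(20,60)$ | $C_1=-1,\ C_2=2$ | $1/2$ |
| $(1,2)$ | $(60,60)$ | $C_1=C_2=0$ | $1/2$ |
| $(1,2)$ | $(6,0.6)$ | all as in the previous row | $0$ |

*Discussion and outlook*—Dark-soliton transport is governed by the winding numbers of an exact pinning energy. They reproduce the Chern-number rule in Theorem 3, but the Chern numbers do not determine them in general. This answers the question about anomalous pumping raised in Ref. [10]. Theorem 4 also shows that the loss of stability seen with growing nonlinearity [10,11] is not final: on a ring of fixed length, stability returns, and trapping occurs.

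Our thresholds in $n$, $D$, and $T$ are not explicit and depend on $L$. We make no stability claim for the infinite line, where the negative-energy mode can resonate with sound [18]. We also do not prove regularity at the particular densities simulated in Refs. [10,11]. Since $V_*\propto n^{-2|w|}$, small $|w|$ should be the most accessible in experiments. Tight-binding models and vortices remain to be treated.

## Supplemental Material

Section S-1 constructs the pinning energy, and Section S-2 proves the adiabatic theorem. Section S-3 proves Theorem 4, including a stability estimate that Section S-4 reuses to prove Theorem 3. Section S-5 treats the linear gaps needed for the Corollary. Unmarked norms are $L^2$ norms, and $c,C$ denote positive constants.

### S-1. Construction of the pinning energy

A minimizer in Eq. (4) exists by compactness and can be taken nonnegative. It solves Eq. (3) for some $\mu$. By uniqueness for ordinary differential equations, it is positive inside the interval and has nonzero slopes at the ends.

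Let $u$ be any positive solution of density $D$ that vanishes at both ends. It is the Dirichlet ground state of $M_-=H_{\rm L}+u^2-\mu$, so $M_-\ge0$ on Dirichlet functions. Every competitor $v$ satisfies

$$\mathcal E[v]-\mathcal E[u]=\langle v,M_-v\rangle+\tfrac12\int(v^2-u^2)^2.$$

Thus $u$ is the unique positive minimizer $u_X$. In particular, a dark soliton with node $X$ equals $\pm u_X$ on $(X,X+L)$.

The operator $M_+$ is strictly positive on Dirichlet functions. So is its compression $A_{\rm D}$ to those orthogonal to $u$. Shift the interval to $(0,L)$, so that $X$ enters only through $V(x+X,\phi)$. The implicit function theorem then shows that $(u,\mu)$ depends smoothly on $(X,\phi)$, and also on $V$ in the Sobolev space $H^{-1}$. The $X$ derivative of the shifted minimizer is $-A_{\rm D}^{-1}PV_xu$, so

$$E_X=\int V_xu^2,\qquad E_{XX}=\int V_{xx}u^2-2\langle PV_xu,A_{\rm D}^{-1}PV_xu\rangle.\tag{S1}$$

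Integrating the identity $[\frac12u'^2-(V-\mu)u^2-\frac12u^4]'=-V_xu^2$ gives Eq. (5).

We next relate $E_{XX}$ to $A$. At a soliton, let $\eta=\partial_Xu_X$ at fixed $x$. Then $\eta\perp u$, $M_+\eta=\mu_Xu$ inside the interval, and $\eta=-u'$ at both ends. Hence $\eta$ extends to an antiperiodic $H^1$ function that is nonzero at $X$.

Integration by parts shows that, in the quadratic form of $A$, $\eta$ is orthogonal to all Dirichlet functions in $u^\perp$. The value of the form on $\eta$ is

$$\tfrac12[\eta\eta']_X^{X+L}=\tfrac12E_{XX},$$

where we differentiated Eq. (5) and used $u''=0$ at the ends. Together, $\eta$ and these Dirichlet functions span the form domain. This proves the following.

**Lemma 1.** *$A$ is invertible exactly when $E_{XX}\neq0$. If $E_{XX}<0$, it has exactly one negative eigenvalue.*

### S-2. Proof of the adiabatic theorem

Put $\epsilon=1/T$ and $s=\epsilon t$. We first construct an approximate solution $\chi=\psi+i\epsilon v_1+\epsilon^2u_2$ with frequency $\mu+\epsilon^2\mu_2$. Matching powers of $\epsilon$ in Eq. (1) and in the norm gives

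$$M_-v_1=\partial_s\psi,\qquad M_+u_2-\mu_2\psi=-\partial_sv_1-v_1^2\psi,\qquad 2\langle\psi,u_2\rangle=-\|v_1\|^2.$$

The density is fixed, so $\partial_s\psi\perp\psi$ and we can take $v_1=B^{-1}\partial_s\psi$. Invertibility of $A$ determines $u_2$ and $\mu_2$. All these functions are smooth. The residual of $\chi$ is $O(\epsilon^3)$ in $H^1$, and $\|\chi\|^2=LD+O(\epsilon^4)$.

The exact solution is smooth and persists as long as its $H^1$ norm stays bounded. Write it as $\Psi=e^{-i\vartheta(t)}(\chi+z)$. While $z$ is small, we fix $\vartheta$ by requiring $v=\operatorname{Im}z\perp\psi$. Set

$$u=P\operatorname{Re}z,\qquad \rho=\epsilon\|z\|_{H^1}+\|z\|_{H^1}^2+\epsilon^3.$$

Conservation of the norm gives $\langle\psi,\operatorname{Re}z\rangle=O(\rho)$. Projecting the equation for $v$ onto $\psi$ gives

$$\dot\vartheta-\mu-\epsilon^2\mu_2=O(\|z\|_{H^1}+\epsilon^3).$$

This quantity multiplies $\chi+z$, whose leading part $\psi$ is removed by $P$. Since $H^1$ is an algebra in one dimension,

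$$\dot u=Bv+O(\rho),\qquad \dot v=-Au+O(\rho),\tag{S2}$$

with remainders measured in $H^1$.

Both operators in Eq. (9) are positive and differ from $-\frac12P\partial_x^2P$ by bounded operators. Thus $Q$ is equivalent to $\|u\|_{H^1}^2+\|v\|_{H^1}^2$, uniformly in $s$. The leading terms of Eq. (S2) conserve $Q$, and its coefficients change at a rate $O(\epsilon)$. Therefore

$$|\dot Q|\le C\left(\epsilon Q+Q^{3/2}+\epsilon^3Q^{1/2}\right).$$

The condition $\Phi'(0)=0$ gives $v_1(0)=0$, so $Q^{1/2}(0)=O(\epsilon^2)$. As long as $Q^{1/2}\le\epsilon$ and $t\le T$, Gronwall's inequality gives $Q^{1/2}\le C\epsilon^2$. For small $\epsilon$, the threshold $Q^{1/2}=\epsilon$ is therefore never reached. Equation (10) follows because $\chi-\psi=O(\epsilon)$. ∎

If $\Phi'(0)\ne0$, the same proof applies to the initial state $\chi(0)$, normalized to density $D$.

### S-3. Dark solitons at high density

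*Profile.* Fix $V$ and $L$. All estimates are uniform in $(X,\phi)$. Multiplying Eq. (3) by $u_X$ and integrating gives $\mu\ge D-\|V\|_\infty$, so $\mu\to\infty$ with $D$. Introduce

$$y=\sqrt\mu\,(x-X),\qquad \ell=L\sqrt\mu,\qquad f=u_X/\sqrt\mu,\qquad U=V/\mu,$$

and divide all operators by $\mu$. Then $\partial_y^kU=O(\ell^{-2-k})$.

Let $\tau$ be the positive Dirichlet solution of $-\frac12\tau''+(\tau^2-1)\tau=0$ on $(0,\ell)$. It is a Jacobi sn function. Up to errors exponentially small in $\ell$, it and its derivative agree with those of $\tanh\min(y,\ell-y)$.

Every Dirichlet function satisfies

$$\|v\|_{H^1}^2\le C\left(\langle v,M_-v\rangle+\|\tau v\|^2\right).\tag{S3}$$

Indeed, within distance $1/4$ of the ends $\int v^2\le\|v'\|^2/16$, and elsewhere $\tau\ge1/5$. Combining this with $\|v'\|^2\le2\langle v,M_-v\rangle+4\|v\|^2$ and $M_-\ge0$ gives Eq. (S3).

Put $h=\sqrt{1-U}$. The difference $\delta=f-h\tau$ obeys the exact equation

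$$(M_-+fh\tau+h^2\tau^2)\,\delta=\tfrac12h''\tau+h'\tau'-Uh\tau(1-\tau^2).$$

The right side has norm $O(\ell^{-2})$. Since $f\ge0$, Eq. (S3) yields

$$\|f-h\tau\|_{H^1}=O(\ell^{-2}).\tag{S4}$$

*Winding numbers.* In the original units, Eq. (S4) gives $u_X^2=\mu\tau^2+O(1)$ pointwise. For any smooth periodic $g$ of zero mean,

$$\int gu_X^2\,dx=-\mu\int g\,(1-\tau^2)\,dx+O(1)=-2\sqrt\mu\,g(X)+O(1).$$

Equation (S3) also gives $A_{\rm D}\ge c\mu$ in these units, so the last term of Eq. (S1) is $O(1)$. Hence

$$Z=-2\sqrt\mu\,(V_{xx}+iV_x)(X,\phi)+O(1).$$

This proves regularity, identifies the winding numbers, and places the maxima of $E$ near the minima of $V$.

*Spectrum of $A$.* Return to the rescaled units. At a soliton, extend $f$ antiperiodically and work on $|y|\le\ell/2$. With $S=\operatorname{sech}^2y$, Eq. (S4) gives

$$\|f-\tanh y\|_\infty+\|f'-S\|+\|f^2+U-1+S\|=O(\ell^{-2}).\tag{S5}$$

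For the last term we used $h^2\tau^2+U-1=-h^2(1-\tau^2)$.

Thus $M_+=-\frac12\partial_y^2+2-3S+O(\ell^{-2})$. On the line, the limiting Pöschl-Teller operator has spectrum $\{0,3/2\}\cup[2,\infty)$. For large $\ell$, all eigenvalues of $M_+$ except the lowest therefore exceed $1$. By interlacing, the same holds for $A$.

Differentiating Eq. (3) gives $M_+f'=-U'f$. Here $f'\perp f$ and $\|U'f\|=O(\ell^{-5/2})$. The lowest eigenvalue $\alpha$ of $A$ and its normalized eigenfunction $\xi$ consequently satisfy

$$\alpha=O(\ell^{-5/2}),\qquad \|\xi-\tfrac{\sqrt3}2S\|=O(\ell^{-2}).\tag{S6}$$

*A lower bound for $B$.* We claim that, on $f^\perp$,

$$B+\tfrac43|\xi\rangle\langle\xi|\ge c\,\ell^{-2}.\tag{S7}$$

First work on the line, with $\|v\|_*^2=\int(\frac12v'^2+Sv^2)$. Expand $v$ in orthonormal Legendre polynomials of $\tanh y$, with coefficients $c_j$. Then

$$\int\tfrac12v'^2=\sum_j\tfrac12j(j+1)c_j^2,\qquad \int Sv^2=\sum_jc_j^2,\qquad \Big(\int Sv\Big)^2=2c_0^2.$$

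If $c_1=0$, comparison term by term gives

$$\int\left(\tfrac12v'^2-Sv^2\right)+\Big(\int Sv\Big)^2\ge\tfrac12\|v\|_*^2.\tag{S8}$$

Now take $v_0\perp f$ on the ring. We continue functions by constants beyond $\pm\ell/2$, which introduces exponentially small errors in Eq. (S8). Choose $v=v_0-bf$ with $c_1(v)=0$. The quadratic form in Eq. (S7) is unchanged, because $M_-f=0$ and $\xi\perp f$.

The pointwise bound $v(y)^2\le C(1+|y|)\|v\|_*^2$ gives, on the ring,

$$\|v\|\le C\ell\,\|v\|_*,\qquad \|v^2\|\le C\ell^{3/2}\|v\|_*^2.$$

By Eqs. (S5) and (S6), the form differs from the left side of Eq. (S8) by $O(\ell^{-1/2})\|v\|_*^2$. It is therefore at least $\frac14\|v\|_*^2$ for large $\ell$. Since $\|v_0\|\le\|v\|$, Eq. (S7) follows.

*Stability.* At a maximum of $E$, Lemma 1 gives $\alpha<0$, so $A^{-1}\le1-|\alpha|^{-1}|\xi\rangle\langle\xi|$. Choose $\Omega^2=\frac43|\alpha|$, which is smooth in $\phi$. For large $\ell$,

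$$B-\Omega^2A^{-1}\ge c\,\ell^{-2}-\tfrac43|\alpha|>0.\tag{S9}$$

By Eq. (S7), $B$ has at most one nonpositive eigenvalue. Since $B\le A$, it has a negative one. Thus $A$ and $B$ are both invertible, with one negative eigenvalue each.

Taking Schur complements shows that $\begin{pmatrix}A&\Omega\\ \Omega&B\end{pmatrix}$ is congruent to each of

$$A\oplus(B-\Omega^2A^{-1})\qquad\text{and}\qquad(A-\Omega^2B^{-1})\oplus B.$$

The first has exactly one nonpositive direction. So does the second, which forces $A-\Omega^2B^{-1}>0$. Hence $Q$ is positive definite, and Theorem 4 is proved. ∎

Equations (S6) and (S7) did not use regularity. For $V=0$ they hold with $\alpha=0$ once $\ell^2\ge DL^2$ exceeds a universal constant. This defines $D_*$.

### S-4. Realization of every fraction

Fix the parameters of Theorem 3, put $p=|w|$, and let $n\to\infty$. Then $m=pn-r\operatorname{sgn}w$ is coprime to $n$, and $\|V\|_{H^{-1}}=O(1/n)$.

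*Stability.* By Section S-1, every dark soliton approaches a translate of the $V=0$ soliton in $H^1$, uniformly in its position and in $\phi$. The quadratic forms of $M_\pm$ on $H^1$ converge as well. Here $\ell$ stays bounded, so the gap above $\alpha$ and the bound (S7) persist, while $\alpha\to0$. The argument from Eq. (S9) onward makes every nondegenerate branch of maxima stable for large $n$.

*Reduction to two variables.* Let $\psi_0$ be the $V=0$ soliton with node at $0$. Its chemical potential $\mu$ ranges over a small interval around the value for density $D$. Its operator $M_+^0$ annihilates $\psi_0'$ and is positive on Dirichlet functions, which have codimension one. It therefore has a positive inverse $R$ on $\{\psi_0'\}^\perp$. We set $R\psi_0'=0$.

Shift the potential to $V(x+X,\phi)$ and write $\psi=\psi_0+z$ with $z\perp\psi_0'$. Up to a function of $\mu$, the functional $\mathcal E-\mu\|\psi\|^2$ equals

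$$\langle z,M_+^0z\rangle+\int\left[V(\psi_0+z)^2+2\psi_0z^3+\tfrac12z^4\right].\tag{S10}$$

It has a unique small critical point $z$, analytic in $\mu$ and in $V\in H^{-1}$. Let $G(X,\phi,\mu)$ be the corresponding value of $\mathcal E-\mu\|\psi\|^2$.

This is a Lyapunov-Schmidt reduction. Solutions of density $D$ near the translates of $\psi_0$ correspond to critical points of $G+\mu LD$ in $(X,\mu)$. The operator $A$ is invertible exactly when the $2\times2$ Hessian is. These solutions include all dark solitons, by the previous paragraph. Conversely, their second derivatives are bounded, so they are $C^1$-close to a translate of $\psi_0$. Each thus has a single node, at $X+o(1)$.

*Power counting.* Expand $G$ in powers of $V$. Degree $d$ contributes $O((C/n)^d)$, and each $X$ derivative costs a factor $O(dn)$. The degrees above $2p+2$ therefore sum to $O(n^{-2p-1})$, together with two derivatives in $(X,\mu)$.

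The remaining terms are finitely many connected tree diagrams generated by Eq. (S10). Each line carries $R$. A *lattice vertex* carries one factor of $V$ and meets at most two lines. A *nonlinear vertex* meets three or four lines. In particular, every leaf is a lattice vertex.

Split $V$ into four exponentials. Assign charge $\pm1$ to those of the sliding lattice and $\pm p$ to those of the static lattice. Up to a constant phase, a product of total charge $q$ is $e^{2\pi iqnx}$ times a smooth function independent of $n$. For smooth $g$ and $q\ne0$, solving the equation for $R$ iteratively in $1/n$ gives

$$R\left(g\,e^{2\pi iqnx}\right)=\frac{g+O(1/n)}{2\pi^2q^2n^2}\,e^{2\pi iqnx},\tag{S11}$$

with the error bounded in every $C^k$ norm. For $q=0$, $R$ preserves smoothness.

Evaluate each tree from its leaves inward. If its total charge is nonzero, the final integral is smaller than every power of $1/n$, by integration by parts. In a neutral tree, call a line *charged* if cutting it leaves two charged pieces. By Eq. (S11), a neutral tree with $k$ charged lines is $O(n^{-2k})$.

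Let $a$ be the number of static factors counted with sign. In a neutral tree the corresponding number of sliding factors is $-ap$. The tree then depends on $(X,\phi)$ only through

$$\exp\left[-ia\operatorname{sgn}(w)\,(2\pi rX-w\phi)\right].$$

Trees with $a=0$ are independent of $X$ and $\phi$.

Suppose $a\ne0$, and delete all uncharged lines. Every remaining component is neutral, and at least one has $a\ne0$. That component contains at least $p+1$ lattice vertices, and hence at least $p$ charged lines.

If the whole tree has exactly $p$ charged lines, this component consists of exactly $p+1$ lattice vertices. Any other component would be a single neutral vertex, hence a nonlinear one. All leaves thus lie in one connected component, which must be the whole tree. The leading trees are therefore chains of one static vertex and $p$ sliding vertices.

*The leading term.* These chains come from $(-1)^p\langle\psi_0,V(RV)^p\psi_0\rangle$. If $j$ sliding vertices precede the static one, the lines have charges $1,\dots,j$ and $j-p,\dots,-1$, up to a common sign. All orderings contribute with the same sign, and their coefficients sum to

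$$-\frac{V_1}2\left(\frac{V_2}{4\pi^2n^2}\right)^p\sum_{j=0}^p\frac1{[j!\,(p-j)!]^2}=-\frac{V_*}2.$$

With two derivatives in $(X,\mu)$, we obtain

$$G=G_0(\mu)+V_*F(\mu)\cos(2\pi rX-w\phi)+O(n^{-2p-1}),\tag{S12}$$

where $G_0$ is independent of $X$ and $\phi$, and

$$F=-\int_0^L\psi_0^2\cos(2\pi rx)\,dx.$$

Now $\psi_0\propto\operatorname{sn}(2Kx/L)$, with $K$ the complete elliptic integral. Every nonconstant cosine coefficient of $\operatorname{sn}^2$ is strictly negative [19], so $F>0$. Moreover,

$$G_0''\to-\partial_\mu\|\psi_0\|^2=-2\langle\psi_0,R\psi_0\rangle<0.$$

We can thus eliminate $\mu$, at the cost of an error $O(n^{-4p})$.

Since $V_*\propto n^{-2p}$, the cosine in Eq. (S12) dominates. There are exactly $2r$ solitons per cell. All are nondegenerate, and they stay near the lines $2\pi rX-w\phi\in\pi\mathbb Z$. By Lemma 1 and Theorem 1, the pump is regular with integers $(r,w)$.

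*The Chern number.* Consider the linear problem with potential $(1-s)V+sV_{\rm eff}$, where $0\le s\le1$. The edges of gap $r$ are the two eigenvalues near $\pi^2r^2/2$ with $\varphi(x+1)=(-1)^r\varphi(x)$. Eliminate all plane waves except $e^{\pm i\pi rx}$ by a Schur complement. The gap can close only if the off-diagonal entry of the resulting $2\times2$ matrix vanishes.

That entry is a sum over chains of total wave number $2\pi r$. The counting above applies to chains made of $V$ alone. Chains containing $V_{\rm eff}$ and any further vertex are $O(n^{-2p-1})$. Uniformly for energies near $\pi^2r^2/2$, the entry is

$$-\tfrac12V_*e^{-iw\phi}\left[(1-s)^{p+1}+s+O(1/n)\right]\neq0.$$

The gap stays open, so $\sigma_r$ is independent of $s$. At $s=1$ the lattice slides rigidly by $w/r$ per cycle and holds $r$ particles per cell below this gap. Hence $\sigma_r=w$, which completes the proof of Theorem 3. ∎

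### S-5. Linear gaps for $(m,n)=(1,2)$

**Lemma 2.** *Let $V_1>0$ and $V_2\ge0$. Gap $j$ can close at some $\phi$ only if $V_1=2\pi s\sqrt{V_2}$ for an integer $s$ with $1\le s\le j-1$.*

At $\phi=0$ this is a known property of the Whittaker-Hill equation [20]. We extend the recurrence argument used there to all $\phi\in[0,2\pi)$.

*Proof.* Set $\theta=2\pi x-\phi/2$, $\beta=V_1/2\pi^2$, and $\gamma=\sqrt{V_2}/\pi$. At an edge of gap $j$ with energy $2\pi^2\lambda$, write the eigenfunction as

$$\varphi=e^{\gamma\cos\theta}\sum_{k\in\mathbb Z+j/2}c_ke^{ik\theta}.$$

The prefactor removes the second harmonic, leaving

$$t^+_{k-1}c_{k-1}+\left(k^2-\tfrac12\gamma^2-\lambda\right)c_k+t^-_kc_{k+1}=0,\qquad t_k^\pm=\tfrac12\left[\pm(2k+1)\gamma-\beta e^{\pm i\phi/2}\right].$$

A closed gap gives two independent solutions $c,d$, which decay exponentially because $\varphi$ is analytic. The quantity $W_k=c_kd_{k+1}-c_{k+1}d_k$ obeys $t_k^-W_k=t_{k-1}^+W_{k-1}$.

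Suppose no $t_k^\pm$ vanishes. Then $|t_{k-1}^+/t_k^-|\to1$, so exponential decay forces $W\equiv0$. The two solutions are then proportional, a contradiction.

Some $t_k^\pm$ must therefore vanish. This requires $\phi=0$ and $\beta=s\gamma$, that is, $V_1=2\pi s\sqrt{V_2}$, for a positive integer $s\equiv j-1\pmod2$.

In that case the modes $|k|\le(s-1)/2$ span an invariant block of dimension $s$. Inside it $t_k^+t_k^->0$, so the block has $s$ distinct real eigenvalues. Its eigenfunctions have at most $s-1$ zeros per cell.

By Sturm's oscillation theorem, exactly $s$ eigenfunctions of this periodicity have so few zeros, and they include the edges of every gap of this periodicity with index below $s$. Those gaps are therefore open. Closure requires $j>s$. ∎

If $V_1/(2\pi\sqrt{V_2})$ is not an integer, all gaps are open for all $\phi$. Every Chern number is thus constant along the parabola used in the main text.

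If $V_1>2\pi(J-1)\sqrt{V_2}$, we can lower $V_2$ to zero without closing any of the first $J$ gaps. The resulting Hamiltonian does not depend on $\phi$, so $C_1=\dots=C_J=0$. Together with Eq. (13), this proves the Corollary.

## References

[1] Y. S. Kivshar and B. Luther-Davies, Phys. Rep. **298**, 81 (1998).

[2] D. J. Frantzeskakis, J. Phys. A **43**, 213001 (2010).

[3] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[4] M. Jürgensen, S. Mukherjee, and M. C. Rechtsman, Nature **596**, 63 (2021).

[5] M. Jürgensen and M. C. Rechtsman, Phys. Rev. Lett. **128**, 113901 (2022); N. Mostaan, F. Grusdt, and N. Goldman, Nat. Commun. **13**, 5997 (2022).

[6] Q. Fu, P. Wang, Y. V. Kartashov, V. V. Konotop, and F. Ye, Phys. Rev. Lett. **128**, 154101 (2022).

[7] M. Jürgensen, S. Mukherjee, C. Jörg, and M. C. Rechtsman, Nat. Phys. **19**, 420 (2023).

[8] Y.-L. Tao, J.-H. Wang, and Y. Xu, Nat. Commun. **17**, 6718 (2026); Y.-L. Tao, Y. Zhang, and Y. Xu, Phys. Rev. Lett. **135**, 097202 (2025).

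[9] F.-F. Wu *et al.*, arXiv:2506.08502; J. Bohm, H. Gerlitz, C. Jörg, and M. Fleischhauer, Phys. Rev. X **16**, 011038 (2026); X.-X. Hu, C. Cheng, and H.-G. Luo, arXiv:2611.02918.

[10] Y.-L. Tao, H. He, H. Lyu, Y. Zhang, and Y. Xu, *Quantized Thouless Pumping of Dark Solitons*, arXiv:2508.06881.

[11] F. Ye, A. H. Ryazhapov, Y. V. Kartashov, and V. V. Konotop, *Thouless Pumping of One-Dimensional Dark Solitons and Domain Walls*, arXiv:2610.30550.

[12] Z. Nehari, Acta Math. **105**, 141 (1961).

[13] T. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000); D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008).

[14] X. Hu, Z. Li, A.-X. Chen, and X. Luo, New J. Phys. **26**, 123006 (2024); X.-X. Hu *et al.*, arXiv:2604.00639.

[15] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982); M. Fujimoto, H. Koschke, and M. Koshino, arXiv:1910.04654.

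[16] C. Sparber, arXiv:1411.0335; Z. Gang and P. Grech, arXiv:1508.02351; C. Fermanian-Kammerer and A. Joye, Nonlinearity **33**, 4715 (2020); S. Bachmann and S. Schraven, arXiv:2611.02231.

[17] T. Gallay and D. Pelinovsky, J. Differential Equations **258**, 3607 (2015).

[18] M. Johansson and Y. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).

[19] *NIST Digital Library of Mathematical Functions*, Eq. 22.11.13.

[20] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966); A. D. Hemery and A. P. Veselov, arXiv:0906.1697.
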